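\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\eq}{\triangleq}

\begin{document}

\begin{center}
{\Large\bf Bounds on the Length of Radio Synchronizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A binary code of length $N$ is called an $s$-synchronizer if, whenever between one and $s$ of its words are started at arbitrary times, one of the first $N$ time slots contains exactly one unit. These codes are the deterministic protocols for waking up a multiple access channel without a global clock. For codes of size $t$, the least length was known to lie between $\Omega(s\log(2t/s))$ and $O(s\log t\log s/\log\log s)$. By random coding over concatenations of constant-weight blocks, we show that length $O(s\log t)$ suffices. This determines the order of the optimal length for all $s\le t^{1-\varepsilon}$, and gives an optimal wake-up protocol for radio networks with a given bound on the in-degree. For $s=t$ we prove a superlinear lower bound, which shows that the construction is always optimal up to a factor $O((\log\log s)^2)$. We also prove that a code serving all values of $s$ at once must lose a factor $(\log t)^{1-o(1)}$.
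\end{abstract}

\section{Notation, definitions and results}

Throughout, $N$, $t$ and $s$ are integers with $2\le s\le t$. We write $[t]\eq\{1,\dots,t\}$, and intervals of time consist of integers, called \emph{slots}. A binary code $X$ of length $N$ and size $t$ is given by the supports
$$
X_j\subseteq[0,N),\qquad j\in[t],
$$
of its words. The index $j$ is a \emph{station}, the elements of $X_j$ are its \emph{pulses}, and $|X_j|$ is its \emph{weight}.

An \emph{activation} is a nonempty set $S\subseteq[t]$ together with integer shifts $\tau_j$, $j\in S$. Its \emph{start} is $\tau\eq\min_{j\in S}\tau_j$, and its first $T$ slots are those of $[\tau,\tau+T)$. The \emph{multiplicity} of a slot $i$ is the number of stations $j\in S$ with $i\in\tau_j+X_j$. A slot of multiplicity $1$ is \emph{single}.

\medskip
\textbf{Definition 1.}~\cite{cgk}.\quad
A code $X$ of length $N$ is an \emph{$s$-synchronizer} if every activation with $|S|\le s$ has a single slot among its first $N$ slots. Let $N(t,s)$ be the least length of an $s$-synchronizer of size $t$. The \emph{rate} of $s$-synchronizers is
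$$
R(s)\eq\limsup_{t\to\infty}\frac{\log_2t}{N(t,s)}.
$$

\textbf{Definition 2.} (Cf.~\cite{cgkr}.)\quad
A code with words of infinite length is a \emph{universal synchronizer of slope $\Gamma$} if every activation has a single slot among its first $\Gamma|S|$ slots. Let $\Gamma(t)$ be the least integer slope for codes of size $t$.
\medskip

Both definitions come from the \emph{wake-up problem} of G\k{a}sieniec, Pelc and Peleg~\cite{gpp}. Stations share a channel, become active at times chosen by an adversary, and count time from their own activation. Nothing is heard until exactly one station transmits. Up to that moment the behaviour of a station depends only on its index and its clock. Hence $N(t,s)$ is the optimal worst-case time of a deterministic protocol when at most $s$ of the $t$ stations are activated.

\subsection{Lower and upper bounds on the length $N(t,s)$}

The bound $N(t,t)=O(t\log^2t)$ was obtained in~\cite{gpp}. Synchronizers were then defined in~\cite{cgk}, where length $O(s^2\log t)$ was achieved. In 2005 this was reduced to $O(s\log s\log t)$~\cite{cgkr}. The best upper bound known to us is that of Czumaj and Davies~\cite{cd}:
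\begin{equation}\label{old}
N(t,s)=O\left(\frac{s\log t\,\log s}{\log\log s}\right).
\end{equation}
The known lower bound is the bound for selective families~\cite{cms}, and it makes no use of shifts. We recall it with a short proof.

\medskip
\textbf{Proposition 1.}\quad
\emph{If $2^N<\binom{t}{\lfloor s/2\rfloor}$, then every code of size $t$ has an activation with $|S|\le s$, with all shifts zero, and with no single slot in $[0,N)$. Consequently,}
\begin{equation}\label{triv}
N(t,s)\ge\lfloor s/2\rfloor\log_2(2t/s).
\end{equation}

Indeed, two different sets of $\lfloor s/2\rfloor$ stations have the same sum modulo $2$ on $[0,N)$. Their symmetric difference has only even multiplicities there.
\medskip

When all stations start together, the order of~\eqref{triv} is attained~\cite{kg,cms}. The question left open by~\eqref{old} and~\eqref{triv} is whether arbitrary shifts cost an additional factor that grows with $s$. It is answered by our main result, proved in Section~2.1.

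\medskip
\textbf{Theorem 1.}\quad (Random coding bound.)
\emph{For all $2\le s\le t$ there is a constant-weight $s$-synchronizer of size $t$ with weight less than $2^{10}\log_2t$ and length at most $2^{18}s\log_2t$.}
\medskip

Together with~\eqref{triv}, this gives for every fixed $\varepsilon>0$
\begin{equation}\label{main}
N(t,s)=\Theta(s\log t),\quad 2\le s\le t^{1-\varepsilon},
\qquad\text{and}\qquad R(s)=\Theta(1/s).
\end{equation}

\textbf{Remark 1.}\quad
The bound~\eqref{old} comes from an ensemble with independent symbols. The idea of replacing such an ensemble by one with words of fixed weight is taken from the work of D'yachkov, Vorobyev, Polyanskii and Shchukin on disjunctive codes~\cite{dvps}, which develops~\cite{drr}. There it improves constant factors. Here the gain is unbounded, for the following reason. A sparse block of independent symbols with mean weight $w$ is empty with probability about $e^{-w}$, however quiet the channel is. A block of fixed weight cannot be empty. Each of its pulses has to be met by another pulse, and this becomes less likely as the channel becomes quieter. So the blocks meant for a quiet channel can be both short and light.
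\medskip

For $s=t$, the case studied in~\cite{gpp}, the lower bounds known to us are linear in $t$. The next theorem, proved in Section~2.2, shows that in this range the shifts do have a cost.

\medskip
\textbf{Theorem 2.}\quad
\emph{There is an absolute constant $c>0$ such that, for all sufficiently large $s$ and all $t\ge s$,}
$$
N(t,s)\ge\frac{c\,s\ln s}{(\ln\ln s)^2}.
$$

Since $\log t=\log(t/s)+\log s$, Theorem~2 and~\eqref{triv} show that Theorem~1 is optimal within a factor $O((\log\log s)^2)$ for all $s\le t$. In particular, $N(t,t)=t(\log t)^{1-o(1)}$, whereas $t$ slots suffice with a global clock. We have not removed the remaining factor for $s=t^{1-o(1)}$.

\subsection{Bounds on the slope $\Gamma(t)$ of universal synchronizers}

The code of~\cite{cd} achieves~\eqref{old} for all $s$ simultaneously, so $\Gamma(t)=O(\log^2t/\log\log t)$. Proposition~1 gives only $\Gamma(t)=\Omega(\log t)$. The code of Theorem~1 depends on $s$, and in Section~2.3 we show that this dependence cannot be avoided.

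\medskip
\textbf{Theorem 3.}\quad
\emph{Put $\gamma(t)\eq\ln^2t/\bigl(6000(\ln\ln t)^3\bigr)$. For all sufficiently large $t$, every code of size $t$ with words of infinite length has an activation with $|S|\le\sqrt t$ and with no single slot among its first $\gamma(t)|S|$ slots. In particular, $\Gamma(t)\ge\gamma(t)$.}
\medskip

Table~1 lists the orders of the earlier and the new bounds.

\begin{table}[ht]
\caption{}
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lccc}
\hline
 & $N(t,s)$, $s\le t^{1-\varepsilon}$ & $N(t,t)$ & $\Gamma(t)$\\
\hline
earlier upper bound & $\frac{s\log t\log s}{\log\log s}$ & $\frac{t\log^2t}{\log\log t}$ & $\frac{\log^2t}{\log\log t}$\\
new upper bound & $s\log t$ & $t\log t$ & unchanged\\
new lower bound & unchanged & $\frac{t\log t}{(\log\log t)^2}$ & $\frac{\log^2t}{(\log\log t)^3}$\\
earlier lower bound & $s\log t$ & $t$ & $\log t$\\
\hline
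\end{tabular}
\end{table}

\subsection{Wake-up of radio networks}

\textbf{Definition 3.}~\cite{cgk}.\quad
A \emph{radio network} is a directed graph on $[t]$ whose arcs are unknown to the nodes. Only active nodes transmit, and a node receives a message only when exactly one of its in-neighbours transmits. A node becomes active either at a time chosen by the adversary or in the slot after its first reception. The \emph{wake-up time} runs from the first activation until all nodes are active. The network has \emph{depth} at most $D$ if every node is reachable from the first active node by a path with at most $D$ arcs. A protocol is \emph{oblivious} if every node, once active, follows a fixed word determined by its index.
\medskip

For in-degree at most $s$ and depth at most $D$, the oblivious protocol of~\cite{cd}, which does not need to know $s$, takes time $O(\min(t,Ds)\log t\log s/\log\log s)$.

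\medskip
\textbf{Corollary.}\quad
\textbf{1.} \emph{If a bound $s$ on the in-degree is given, networks of depth at most $D$ can be woken up in time $O(Ds\log t)$. For $D\ge2$, $Ds\le t/2$ and $s\le t^{1-\varepsilon}$, this order is optimal among all deterministic protocols.}

\textbf{2.} \emph{Without a bound on the in-degree, the optimal worst-case time of oblivious protocols is $t(\log t)^{2-o(1)}$.}
\medskip

The corollary is derived in Section~2.4. The lower bound in statement~1 is the broadcasting bound of~\cite{cms}. Whether non-oblivious protocols can beat statement~2 remains open.

\section{Proofs of the theorems}

\subsection{Proof of Theorem 1}

\textbf{The ensemble.}\quad
Let $w$ be the least power of two with $w\ge256\log_2t$, and put
$$
M\eq\lfloor\log_2s\rfloor,\qquad r(m)\eq\lfloor\log_2(M+1-m)\rfloor,\quad 0\le m\le M.
$$
For $0\le r\le r(0)$ define
$$
w_r\eq2^{-r}w,\qquad n_r\eq2^{M+7}\,4^{-r}w .
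$$
Since $2^r\le M+1\le\min(w,2^M)$, these are integers and $w_r\le n_r$. Put
$$
T_0\eq1,\qquad T_{m+1}\eq T_m+2n_{r(m)},\qquad N\eq T_{M+1}.
$$
At most $2^r$ values of $m$ have $r(m)=r$. Therefore
$$
N\le1+2\sum_{r=0}^{r(0)}2^rn_r\le2^{M+9}w\le2^{18}s\log_2t .
$$
Since $w\ge256$, we also have
\begin{equation}\label{tN}
\log_2(tN)\le2\log_2t+9+\log_2w\le\frac w{128}+\frac w{16}+\frac w{32}<\frac w8 .
\end{equation}

A word consists of blocks numbered $r(0),\dots,1,0$, in this order, followed by zeros. Block $r$ is uniformly distributed among the words of length $n_r$ and weight $w_r$. All blocks of all words are independent. Block $r$ lies within the first $2n_r\le N$ positions. Every word has the same weight, which is less than $2w<2^{10}\log_2t$.

\medskip
\textbf{Reduction to one level.}\quad
We use a doubling argument, as in earlier probabilistic bounds for this problem~\cite{gpp}. Say that an activation has \emph{level} $m$ if $|S|<2^{m+1}$, all its shifts lie in $[0,T_{m+1})$, and at least $2^m$ of them are less than $T_m$. Call it \emph{bad} if it has no single slot in $[0,T_{m+1})$.

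A code with no bad activation of any level $m\le M$ is an $s$-synchronizer. To see this, take an activation with $|S|\le s$ and start $0$, and let $S_m\eq\{j\in S:\tau_j<T_m\}$. We have $|S_0|\ge1$ and $|S_{M+1}|<2^{M+1}$. For the least $m$ with $|S_{m+1}|<2^{m+1}$, it follows that $|S_m|\ge2^m$. So the restriction to $S_{m+1}$ has level $m$ and has a single slot before $T_{m+1}\le N$. The other stations are not yet active in that slot.

\medskip
\textbf{The probability of a bad activation.}\quad
Fix an activation of level $m$, and let $r=r(m)$. Choose $2^m$ of its stations with shifts less than $T_m$, and \emph{mark} the pulses in their blocks number $r$. There are $d\eq2^mw_r$ marked pulses, and all of them fall in $[0,T_{m+1})$.

First reveal the unmarked pulses of the stations in $S$. Then reveal the marked pulses one at a time, each uniformly among the unused positions of its block. Call a marked pulse a \emph{repeat} if its slot contains a pulse revealed earlier.

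The activation has fewer than $2^{m+2}w$ pulses in all. Suppose that $a$ positions of the current block have been used, and that $b$ of its other positions fall on occupied slots. Then the conditional probability of a repeat is
$$
\frac b{n_r-a}\le\frac{a+b}{n_r}\le\beta\eq\frac{2^{m+2}w}{n_r}.
$$
From $M+1-m\ge2^r$ and $2r-2\le2^{r-1}$ we obtain
\begin{equation}\label{beta}
4\beta=2^{\,2r-2-(M+1-m)}\le2^{-2^{r-1}}.
\end{equation}

We now count as in the standard proof that random graphs have unique neighbours. The marked pulses that are not repeats occupy distinct slots. If the activation is bad, each of these slots later receives another marked pulse, which is a repeat. So at least $d/2$ marked pulses are repeats. Summing over the possible sets of repeats and using~\eqref{beta} and~\eqref{tN}, we get
$$
\Pr\{\text{bad}\}\le2^d\beta^{d/2}=(4\beta)^{d/2}\le2^{-2^{m-2}w}\le(tN)^{-2^{m+1}}.
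$$

An activation of level $m$ is a nonempty set of fewer than $2^{m+1}$ pairs $(j,\tau_j)$, so there are at most $(tN)^{2^{m+1}-1}$ of them. Thus the expected number of bad activations over all levels is at most $(M+1)/(tN)<1$, and some code of the ensemble has none.

Theorem 1 is proved.\quad$\square$

\subsection{Proof of Theorem 2}

Both lower bounds use the following estimate. If $\xi$ is a sum of independent indicators with mean at least $10\ln L$, then
\begin{equation}\label{two}
\Pr\{\xi\le1\}\le2\,\mathbf E\,2^{-\xi}\le2\exp(-\mathbf E\xi/2)\le2L^{-5}.
\end{equation}

Discarding words, we may assume that $t=s$. In this section $s$ is sufficiently large and
$$
L\eq\ln s,\quad\lambda\eq\ln L,\quad w\eq\lceil L^3\rceil,\quad
\eta\eq\frac1{576},\quad K\eq\frac{40}\eta,\quad\alpha\eq\frac{\eta^2}{128}.
$$
Consider a code of length $N$, where $s\le N\le sL/\lambda^2$. Extend each word by pulses in all positions $\ge N$. This does not affect the first $N$ slots of any activation. Let the \emph{head} $H_j\subseteq[0,2N)$ consist of the first $w$ pulses of station $j$.

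Call an activation \emph{clean} if none of its negative slots is single. A union of clean activations with disjoint sets of stations is clean. Our aim is a clean activation in which every slot of $[0,N)$ has multiplicity at least $2$.

\medskip
\textbf{Lemma.}\quad
\emph{Let $J$ be a set of $n\eq\lceil KN\lambda/L\rceil$ stations, and let $Z\subseteq[0,N)$ have size $z\ge s/4$. Then there is a clean activation with stations from $J$ in which at least $\alpha z$ slots of $Z$ have multiplicity at least $2$.}
\medskip

We first find a fractional activation and then round it. The fractional solution maximizes an entropy with a quadratic penalty, which makes it stable under deletions. Entropy regularization serves a similar purpose in decremental matching algorithms~\cite{jjst}.

\medskip
\textbf{Proof of the lemma.}\quad
\emph{Step 1: the extremal problem.}
For a pair $p=(j,\tau)$ with $j\in J$, write $i\in p$ if $i\in\tau+H_j$. Let $k_p$ be the number of slots $i\in Z$ with $i\in p$. Call $p$ a \emph{placement} if $k_p\ge h\eq wz/(6N)$, and let $P$ be the set of placements.

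If $k_p>0$, then $-2N<\tau<N$, and every negative slot of $\tau+X_j$ belongs to $\tau+H_j$. For each $j$ the sum of $k_{(j,\tau)}$ over all $\tau$ is $wz$. The pairs that are not placements contribute at most $3Nh=wz/2$ to this sum.

For a nonnegative vector $x=(x_p)_{p\in P}$ put
$$
a_j(x)\eq\sum_{p=(j,\cdot)}x_p,\qquad
b_i(x)\eq\sum_{p\ni i}\frac{x_p}{k_p}\quad(i\in Z),\qquad
\mu_i(x)\eq\sum_{p\ni i}x_p .
$$
Then $|x|\eq\sum_px_p=\sum_ja_j=\sum_{i\in Z}b_i$. With $\theta\eq s^{-2/3}$, define
$$
q(x)\eq L\Bigl(\sum_{j\in J}a_j^2+\frac zn\sum_{i\in Z}b_i^2\Bigr),\qquad
F(x)\eq\sum_px_p\Bigl(1+\ln\frac\theta{x_p}\Bigr)-q(x),
$$
where terms with $x_p=0$ are zero.

Consider the point $x_p=k_p/(24wz)$. There $1/48\le a_j\le1/24$ and $x_p\le1/(24z)\le1/s$. A slot belongs to at most $nw$ placements, so $b_i\le n/(24z)$. Hence
\begin{equation}\label{init}
\max F\ge\frac n{48}\cdot\frac L3-\frac{2nL}{24^2}=2\eta nL .
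\end{equation}

Let $P'\subseteq P$, and let $x$ maximize $F$ among the vectors supported in $P'$. The maximum exists because $F$ is continuous and tends to $-\infty$ at infinity. The partial derivatives of $F$ at a zero coordinate are $+\infty$. So for every $p\in P'$
\begin{equation}\label{stat}
x_p>0,\qquad\ln\frac\theta{x_p}=\frac{\partial q}{\partial x_p}(x).
\end{equation}
For $p=(j,\tau)$ the last derivative is at least $2La_j$. Thus $x_p\le\theta\exp(-2La_j)$, and $a_j\le3N\theta\exp(-2La_j)$. If $a_j>1/2$, the right side is at most $3N\theta/s<1/2$, which is impossible. Therefore
\begin{equation}\label{small}
x_p\le\theta,\qquad a_j\le1/2 .
\end{equation}

Let $y$ be obtained from $x$ by setting some coordinates to zero. Since $q(x-y)=q(x)-\langle\nabla q(x),y\rangle+q(y)$, condition~\eqref{stat} gives the identity
\begin{equation}\label{loss}
F(x-y)=F(x)-|y|-q(y).
\end{equation}

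\emph{Step 2: removing lightly loaded slots.}
Start with $P'=P$. While the current maximizer has a negative slot $i$ with $0<\mu_i<10\lambda$, delete from $P'$ all placements containing $i$ and maximize again. Each slot is treated at most once, so there are at most $2N$ steps.

Let $y$ be the part of $x$ deleted in one step, so that $|y|<10\lambda$. Each station has at most $w$ placements containing $i$, whence $a_j(y)\le w\theta$. Also $b_{i'}(y)\le|y|/h$ for all $i'\in Z$. Using $z/(nh)=6N/(nw)\le6L/(K\lambda w)$, we find
$$
q(y)\le L|y|\Bigl(w\theta+\frac{10\lambda z}{nh}\Bigr)\le|y|\Bigl(Lw\theta+\frac{60L^2}{Kw}\Bigr)\le|y| .
$$
By~\eqref{loss}, one step lowers the maximum by at most $20\lambda$. The total decrease is at most $40N\lambda\le\eta nL$.

From now on, $P'$ and $x$ denote the final set and its maximizer. By~\eqref{init}, $F(x)\ge\eta nL$. Every negative slot has $\mu_i=0$ or $\mu_i\ge10\lambda$.

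\medskip
\emph{Step 3: many slots of $Z$ are heavily loaded.}
If $x_p\ge s^{-3}$, then $1+\ln(\theta/x_p)\le3L$. Each remaining term of the sum in $F$ is at most $3Ls^{-3}$, and there are at most $3Ns$ such terms. Consequently
$$
\eta nL+q(x)\le3L|x|+1 .
$$
By~\eqref{small}, $|x|\le n/2$. Hence $q(x)\le2nL$, and so
$$
\sum_{i\in Z}b_i=|x|\ge\frac{\eta n}4,\qquad\sum_{i\in Z}b_i^2\le\frac{2n^2}z .
$$
Let $Z'\eq\{i\in Z:b_i\ge\eta n/(8z)\}$. The sum of $b_i$ over $Z'$ is at least $\eta n/8$, so the Cauchy--Schwarz inequality gives $|Z'|\ge\eta^2z/128=\alpha z$. For $i\in Z'$,
$$
\mu_i\ge hb_i\ge\frac{\eta wn}{48N}\ge\frac{40\lambda w}{48L}\ge10\lambda .
$$

\emph{Step 4: rounding.}
Let $I$ consist of $Z'$ and of all negative slots with $\mu_i>0$. Each station $j\in J$ independently takes its placement $p$ with probability $x_p$, and stays \emph{free} with probability $1-a_j\ge1/2$. Call $i\in I$ \emph{deficient} if it belongs to fewer than two of the placements taken. By~\eqref{two}, this has probability at most $2L^{-5}$.

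For $i\in I$ and $j\in J$ put
$$
\pi_{ij}\eq\frac1{\mu_i}\sum_{p=(j,\cdot),\;p\ni i}x_p,\qquad
U_i\eq\sum_{j\ \text{free}}\pi_{ij},\qquad
V_j\eq\sum_{i\ \text{deficient}}\pi_{ij}.
$$
We have $\sum_j\pi_{ij}=1$, and~\eqref{small} gives $\pi_{ij}\le w\theta$ and $\sum_i\pi_{ij}\le w$. Thus $\mathbf EU_i\ge1/2$ and $\mathbf EV_j\le2wL^{-5}\le1/16$.

Changing the choice of one station changes any $U_i$ or $V_j$ by at most $2w^2\theta$. McDiarmid's inequality~\cite{mcd} states that a function of $n$ independent variables, changed by at most $\delta$ by each of them, deviates from its mean by $u$ or more with probability at most $2\exp(-2u^2/(n\delta^2))$. For $u=1/16$ and $\delta=2w^2\theta$, this probability is at most $\exp(-s^{1/3-o(1)})$. There are at most $3N+n$ variables $U_i,V_j$. So we may fix an outcome in which $U_i\ge1/4$ and $V_j\le1/8$ for all $i$ and $j$.

Let $B$ be any set of deficient slots, and let $A$ be the set of free stations $j$ with $\pi_{ij}>0$ for some $i\in B$. Then
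$$
\frac{|B|}4\le\sum_{i\in B}U_i\le\sum_{j\in A}V_j\le\frac{|A|}8,
$$
that is, $|A|\ge2|B|$. By Hall's theorem we can assign to each deficient slot $i$ two free stations with $\pi_{ij}>0$, using no station twice. Each assigned station takes a placement from $P'$ that contains its slot.

Every slot of $I$ now has multiplicity at least $2$. Only placements from $P'$ were used, and all their negative slots lie in $I$ by~\eqref{stat}. So the activation is clean. The lemma is proved.

\medskip
\textbf{Completion of the proof.}\quad
Let $c\eq\alpha/(4K)$ and $N\eq\lfloor csL/\lambda^2\rfloor$. A shorter synchronizer can be padded with zeros, so it suffices to exclude this length.

Apply the lemma repeatedly, each time with new stations and with $Z$ equal to the set of slots in $[0,N)$ that still have multiplicity less than $2$. Stop when $|Z|<s/4$. Since $N/L<s/4$, this takes at most $\lceil\lambda/\alpha\rceil$ rounds. They use at most $\lceil\lambda/\alpha\rceil n=(1/4+o(1))s$ stations.

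For each remaining slot of $Z$, activate two more stations with their first pulses in that slot. This takes fewer than $s/2$ stations and creates no pulses in negative slots. The resulting activation has no single slot before $N$. Its start is at most $0$, because slot $0$ contains a pulse. So the code is not an $s$-synchronizer.

Theorem 2 is proved.\quad$\square$

\subsection{Proof of Theorem 3}

We show that either many words are light on some scale, or they are heavy enough to jam the channel. A similar alternative was used for randomized protocols in~\cite{ds}. The jamming is a covering by translates, in the spirit of~\cite{lor}.

Let $t$ be large, and put
$$
L\eq\ln t,\qquad\lambda\eq\ln L,\qquad Q\eq\lceil L^3\rceil,\qquad u\eq\Bigl\lfloor\frac L{16\lambda}\Bigr\rfloor,\qquad B\eq Q^u\le t^{1/5}.
$$
Consider the $u$ intervals $[Q^r,Q^{r+1})$, $0\le r<u$.

\begin{enumerate}
\item
Suppose that, for some $r$, at least $t/(2u)$ words have at most $u$ pulses in $[Q^r,Q^{r+1})$. Put $k\eq Q^r\le t^{1/5}$. The sum modulo $2$ of $k$ such words, restricted to $[0,kQ)$, takes at most
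$$
2^k\sum_{i\le ku}\binom{kQ}i\le2^k\Bigl(\frac{eQ}u\Bigr)^{ku}\le\bigl(2t^{1/5}\bigr)^k
$$
values. The number of ways to choose the $k$ words is at least $(t/(2uk))^k$, which is larger. As in Proposition~1, we obtain an activation with $|S|\le2k$ and with no single slot among its first $kQ\ge\gamma(t)|S|$ slots.

\item
Otherwise, at least $t/2$ words have more than $u$ pulses in each of the intervals. We use only these words. The first $w\eq u^2$ pulses of such a word, its \emph{head}, lie in $[0,B)$.

Put $T\eq\lfloor t^{1/3}\rfloor$. Give $\lceil20T\lambda/w\rceil$ stations independent uniform shifts in $(-B,T)$. A slot of $[0,T)$ lies in a given shifted head with probability at least $w/(2T)$. By~\eqref{two}, we can fix the shifts so that at most $2TL^{-5}$ slots of $[0,T)$ lie in fewer than two heads.

While some negative slot is single, remove the station that transmits in it. That slot then stays empty, so at most $B$ stations are removed. Afterwards at most $2TL^{-5}+Bw$ slots of $[0,T)$ have multiplicity less than $2$. Put the first pulses of two new stations in each of them.

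The resulting activation starts at or before $0$ and has no single slot before $T$. It satisfies
$$
|S|\le\lceil20T\lambda/w\rceil+4TL^{-5}+2Bw\le21T\lambda/w\le\sqrt t .
$$
Finally, $w=(1+o(1))L^2/(256\lambda^2)$ and $21\cdot256<6000$, so $T\ge\gamma(t)|S|$.
\end{enumerate}

Theorem 3 is proved.\quad$\square$

\subsection{Derivation of the corollary}

\textbf{Proof of statement 1.}\quad
Let each node, on becoming active, transmit its word from the code of Theorem~1. The in-neighbours of a node that ever become active form an activation with $|S|\le s$. So the node is active at most $N$ slots after the first of them. Induction along a path gives wake-up time at most $DN$.

For the lower bound we follow~\cite{cms}. Take layers $V_0,\dots,V_D$, with all arcs from each layer to the next. Here $V_0$ is one node, and it is the only node activated by the adversary. Suppose that $V_0,\dots,V_{d-1}$ have been chosen, where $d<D$. All nodes of $V_d$ become active together, and the behaviour of any unused index placed in $V_d$ is already determined. At least $t/2$ indices are unused. By Proposition~1 we can choose $V_d$, of size at most $s$, so that $V_{d+1}$ receives nothing for a further $\Omega(s\log(t/s))$ slots. The remaining nodes form $V_D$. The total time is $\Omega(Ds\log(t/s))$.

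\medskip
\textbf{Proof of statement 2.}\quad
The upper bound is that of~\cite{cd}. For the lower bound, apply Theorem~3 repeatedly to sets of $\lceil t/2\rceil$ unused words. This gives disjoint activations $S_1,\dots,S_m$ with at least $t/3$ stations in total, leaving some node $v$ unused.

Choose an earliest station $v_d$ in each $S_d$, and put $v_{m+1}\eq v$. Draw arcs from all of $S_d$ to $v_{d+1}$, and from $v$ to every other node. All nodes are then reachable from $v_1$. The adversary activates $v_1$, and for each $d$ it activates the other stations of $S_d$ at their prescribed shifts relative to $v_d$. Then $v_{d+1}$ becomes active at least $\gamma(\lceil t/2\rceil)|S_d|$ slots after $v_d$. Summing over $d$ gives time $\Omega\bigl(t\log^2t/(\log\log t)^3\bigr)$.

The corollary is proved.\quad$\square$

\end{document}
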